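\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\cen}{C}
\DeclareMathOperator{\br}{br}

\title{Counting arguments for $w$-maximal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For a group word $w$, a finite group $G$ is called $w$-maximal if
  the verbal quotient $G/w(G)$ is larger than that of every proper
  subgroup.  Gonz\'alez-S\'anchez and Klopsch proved that $w(G)$ is
  central whenever $G$ is a $w$-maximal finite $p$-group in which $w$
  is interchangeable.  We prove this theorem by counting conjugates,
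  without the commutator pairing and the duality on which earlier
  arguments rest.  The count also works in supersoluble groups.  We
  add elementary proofs of the other three theorems of their paper.
\end{abstract}

\section{Introduction}

Fix a prime $p$.  By a lemma of Thompson~\cite{Th69}, a finite
$p$-group whose abelianisation is larger than that of each of its
proper subgroups has central derived subgroup.  Laffey~\cite{La73} and
Kahn~\cite{Ka91} obtained an analogue for odd $p$, with the Frattini
quotient in place of the abelianisation.  Gonz\'alez-S\'anchez and
Klopsch~\cite{GK11} brought these results together by means of the
following notion.  Here $w$ is an element of a free group $F = \langle
x_1, \ldots, x_n \rangle$, and $w(G)$ is the subgroup generated by the
values of $w$ in~$G$.

\begin{dfn}
  A finite group $G$ is \emph{$w$-maximal} if every proper subgroup
  $H$ satisfies $\ord{H:w(H)} < \ord{G:w(G)}$.
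\end{dfn}

Their main theorem \cite[Theorem~3.3]{GK11} states that $w(G) \leq
\Zen(G)$ for every $w$-maximal finite $p$-group $G$ in which $w$
satisfies a commutator condition called interchangeability.  It has
been used to characterise powerful $p$-groups~\cite{GZ13} and to study
finite groups with large verbal quotients~\cite{LS22}.

The proof in \cite{GK11} follows Thompson.  Both hypotheses pass to
suitable quotients, so that $[w(G),G]$ has order $p$ in a minimal
counterexample.  One puts $C = \cen_G(w(G))$ and $Z = w(G) \cap
\Zen(G)$, checks that commutation induces a non-degenerate pairing of
the abelian groups $G/C$ and $w(G)/Z$, and concludes by duality that
they have the same order.  The closest later argument that we know is
due to Aiech, Zekraoui and Guerboussa \cite[Section~2]{AZG22}, who
treat the Frattini quotient in the presence of operators.  They keep
the same set-up, but use only one half of the duality, namely an
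embedding of $G/C$ into $\mathrm{Hom}(w(G)/Z,[w(G),G])$.

The purpose of this note is to show that the pairing can be omitted
altogether.  We keep the reduction modulo a subgroup of index $p$ in
$[w(G),G]$, and the idea of testing maximality on the centraliser of
$w(G)$; both come from \cite{Th69,GK11}.  The index of the centraliser
is then bounded by a single observation: $r$ elements with at most $p$
conjugates each have a common centraliser of index at most $p^r$.
This device is classical, and is familiar from B.\,H.~Neumann's work
on groups with finite conjugacy classes~\cite{Ne51}.  The subgroup $Z$
is no longer needed, there is no map whose multiplicativity and kernel
must be checked, and no section has to be recognised as abelian or
compared with its dual.  Since we apply both hypotheses in $G$ itself,
we also need neither induction nor their inheritance by quotients.
The original proof is already short, so the gain lies in the removal
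of these steps rather than in length.

\medskip

The note is arranged as follows.  Section~\ref{sec:central} contains
the proof of the main theorem, Theorem~\ref{thm:central}, and its
extension to supersoluble groups.  The remaining sections are
independent supplements, which deal with the other theorems
of~\cite{GK11}.  In Section~\ref{sec:breadth} we obtain the finiteness
theorem for bounded $w$-breadth without $p$-adic analytic groups, and
the examples for derived words without Lie methods.  In
Section~\ref{sec:hereditary} we classify the hereditarily $d$-maximal
finite groups without Iwasawa's theorem on subgroup chains.

\medskip

\noindent \textit{Notation:} We write $[x,y] = x^{-1}y^{-1}xy$ and
$x^y = y^{-1}xy$.  For a group $G$, the centre is $\Zen(G)$, the
subgroup generated by the $p$th powers is $G^p$, and the least size of
a generating set is $d(G)$, with $d(1) = 0$.

\section{The verbal subgroup of a $w$-maximal $p$-group}
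\label{sec:central}

As in \cite{GK11}, a word $w$ is called \emph{interchangeable} in a
finite $p$-group $G$ if, with $W = w(G)$ and $K = [W,G]$, one has
\begin{equation}\label{eq:inter}
  [w(N),G] \leq [N,W] \, K^p \, [K,G]
  \qquad \text{for all } N \trianglelefteq G.
\end{equation}
For instance, the three subgroup lemma gives $[[N,N],G] \leq [[N,G],N]
\leq [N,[G,G]]$.  Thus $[x,y]$ is always interchangeable, and
Thompson's lemma is a special case of the following result.

\begin{teo}[{\cite[Theorem~3.3]{GK11}}]\label{thm:central}
  If a word $w$ is interchangeable in a $w$-maximal finite $p$-group
  $G$, then $w(G) \leq \Zen(G)$.
\end{teo}

\begin{proof}
  Put $W = w(G)$ and suppose that $K = [W,G]$ is non-trivial.  Choose
  a chief factor $K/M$ of $G$.  As $G$ is a $p$-group, this factor is
  central of order~$p$, so $K^p[K,G] \leq M$.  Let $C/M$ be the
  centraliser of $W/M$ in $G/M$.  Then $C$ is normal in $G$, and it is
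  proper because $K \neq M$.  By \eqref{eq:inter} with $N = C$, the
  subgroup $w(C)$ is central modulo~$M$.

  Write $\ord{W:w(C)} = p^r$.  Adjoining a new element to a subgroup
  multiplies its order by at least $p$, so $W = \langle w(C), a_1,
  \ldots, a_r \rangle$ for suitable $a_i \in W$.  Hence $C/M$ is the
  common centraliser of $a_1M, \ldots, a_rM$.  Each $a_iM$ has at most
  $p$ conjugates in $G/M$, since $a_i^g = a_i[a_i,g] \in a_iK$ for all
  $g \in G$.  Therefore
  \[
    \ord{G:C} \leq p^r = \ord{W:w(C)}.
  \]
  This says that $\ord{G:W} \leq \ord{C:w(C)}$, contrary to
  $w$-maximality.
\end{proof}

The pairing argument uses the centrality of $K/M$ to make commutation
bimultiplicative.  The count in the second paragraph uses only the
order of $K/M$, and so it applies beyond nilpotent groups.  For any
finite group $G$, with $W$ and $K$ as above, let $R$ be the
intersection of the normal subgroups of $G$ which lie in $K$ with
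prime index; if there are none, put $R = K$.  In a $p$-group $R =
K^p[K,G]$, so the next statement generalises
Theorem~\ref{thm:central}.

\begin{pro}
  Let $G$ be a $w$-maximal finite supersoluble group such that
  $[w(N),G] \leq [N,W]R$ for all $N \trianglelefteq G$.  Then $W \leq
  \Zen(G)$.
\end{pro}

\begin{proof}
  As noted in \cite{LS22}, the group $W$ lies in the Frattini subgroup
  of $G$: if $HW = G$, then $\ord{H:w(H)} \geq \ord{H:H \cap W} =
  \ord{G:W}$, and so $H = G$.  In particular, $W$ is nilpotent.

  Suppose that $K \neq 1$.  Choose a chief factor $K/M$ of $G$, of
  prime order $p$ say, and define $C$ as before.  Again $C$ is a
  proper normal subgroup and $w(C)$ is central modulo $M$.  The Hall
  $p'$-subgroup $S$ of $W$ is normal in $G$, and $[S,G] \leq S \cap K
  \leq M$.  Thus $w(C)S$ is central modulo $M$ and has $p$-power index
  in $W$.  The count above, with $w(C)S$ in place of $w(C)$, gives
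  $\ord{G:C} \leq \ord{W:w(C)S} \leq \ord{W:w(C)}$, which is the same
  contradiction.
\end{proof}

\section{Bounded $w$-breadth and examples for derived words}
\label{sec:breadth}

The \emph{$w$-breadth} $\br_w(G)$ of a finite group $G$ is the largest
of the indices $\ord{H:w(H)}$ with $H \leq G$.  In \cite{GK11} the
next theorem is derived from the theory of $p$-adic analytic groups.
Lisi and Sabatini~\cite{LS22} give a shorter argument, with a much
better bound than the one below, by quoting Sabatini's theorem on
large abelian sections~\cite{Sa21}.  For finiteness, however, a
textbook bound in terms of abelian subgroups is enough; see
\cite[Problems~1D]{Is08}, and \cite{AG20} for refinements.  We include
its proof.

\begin{teo}[{\cite[Theorem~2.2]{GK11}}]
  A word $w$ lies in $[F,F]$ if and only if, for each $m \in \N$, the
  finite groups $G$ with $\br_w(G) \leq m$ fall into finitely many
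  isomorphism classes.
\end{teo}

\begin{proof}
  Let $w \in [F,F]$ and $\br_w(G) \leq m$.  Take a Sylow subgroup $P$
  of $G$, and let $A$ be maximal among the abelian normal subgroups of
  $P$.  Since $w(A) = 1$, we have $\ord{A} \leq m$.  Moreover
  $\cen_P(A) = A$, for otherwise $\cen_P(A)/A$ would contain a
  non-trivial central element $xA$ of $P/A$, and $\langle A,x \rangle$
  would be abelian and normal.  So $P/A$ permutes $A \setminus \{1\}$
  faithfully, and $\ord{P}$ divides $\ord{A}!$.  As this holds for
  every Sylow subgroup, $\ord{G}$ divides~$m!$.

  If $w \notin [F,F]$, then some variable has exponent sum $e \neq 0$
  in $w$.  Setting the other variables equal to $1$ shows that all
  $e$th powers are $w$-values.  Hence every finite cyclic group has
  $w$-breadth at most $\ord{e}$.
\end{proof}

Let $\delta_k$ be the $k$th derived word, so that $\delta_1(G) =
[G,G]$ and $\delta_{k+1}(G) = [\delta_k(G),\delta_k(G)]$.  The
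examples in \cite{GK11} are built from free nilpotent Lie algebras by
the Lazard correspondence.  Triangular matrices over $\F_4$ serve
equally well.

\begin{teo}[{\cite[Theorem~5.3]{GK11}}]
  For each $k \geq 1$ there is a $\delta_{k+1}$-maximal finite soluble
  group $G$ of derived length exactly $k+2$; in particular,
  $\delta_{k+1}(G) \neq 1$.
\end{teo}

\begin{proof}
  Put $\ell = 2^k+1 \geq 3$.  Let $B$ be the group of invertible upper
  triangular $\ell \times \ell$ matrices over $\F_4$ whose first and
  last diagonal entries are $1$, and let $U$ be the unitriangular
  group.  Then $B/U$ is an abelian $3$-group.  Write $e_{ij}$ for the
  matrix units.  The subgroups $\{ 1 + a e_{i,i+1} \mid a \in \F_4 \}$
  generate $U$, and on each of them some diagonal element of $B$ acts
  as a scalar different from~$1$.  Hence $[B,B] = U$.

  By the usual commutator relations for elementary matrices,
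  $\delta_j(U)$ consists of the elements of $U$ whose first $2^j-1$
  superdiagonals vanish.  Thus $\delta_{k+1}(B) = \{ 1 + a e_{1\ell}
  \mid a \in \F_4 \}$, which is central in $B$.  Let $G$ be the
  quotient of $B$ by a subgroup of order $2$ in $\delta_{k+1}(B)$.
  Then $\ord{\delta_{k+1}(G)} = 2$, so $G$ has derived length $k+2$.
  As $G/[G,G]$ is a $3$-group, $G$ has no subgroup of index~$2$.
  Every proper subgroup therefore has order less than $\ord{G}/2 =
  \ord{G:\delta_{k+1}(G)}$.
\end{proof}

\section{Hereditarily $d$-maximal finite groups}\label{sec:hereditary}

A finite group $G$ is \emph{hereditarily $d$-maximal} if $d(H) < d(L)$
whenever $H \lneqq L \leq G$.  The classification in \cite{GK11}
relies on Iwasawa's theorem that a finite group is supersoluble if all
its maximal subgroup chains have the same length.  So does Glasby's
related treatment of uniformly generated groups~\cite{Gl19}.  We look
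instead at two-generator subgroups, whose orders can be found by a
classical count of elements; cf.~\cite{MM03}.

\begin{teo}[{\cite[Theorem~6.6]{GK11}}]
  The hereditarily $d$-maximal finite groups are precisely the
  elementary abelian groups and the groups $\langle x \rangle \ltimes
  Q$, where $Q$ is elementary abelian, and $x$ has prime order and
  acts on $Q$ as a non-trivial scalar.
\end{teo}

\begin{proof}
  Let $G \neq 1$ be hereditarily $d$-maximal.  Every non-trivial
  cyclic subgroup then has prime order.  If $L \leq G$ and $d(L) = 2$,
  all non-trivial proper subgroups of $L$ are cyclic, hence of prime
  order, hence maximal.  We claim that $\ord{L}$ is a product of two
  primes.  This is clear if one of these subgroups is normal.
  Otherwise $L$ is simple and not cyclic, so it has subgroups of two
  different prime orders.  Each such subgroup $P$ is self-normalising,
  and its conjugates contain $\ord{L:P}(\ord{P}-1) \geq \ord{L}/2$
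  elements of order $\ord{P}$.  This gives at least $\ord{L}$
  non-trivial elements in $L$, which is absurd.

  Let $q$ be the largest prime dividing $\ord{G}$.  If $y$ has order
  $q$ and $g \in G$, then $\langle y,g \rangle$ has order $q$, $q^2$
  or $pq$ with $p < q$.  Thus $g$ normalises $\langle y \rangle$, and
  centralises it if $g^q = 1$.  Consequently $Q = \{ y \in G \mid y^q
  = 1 \}$ is an elementary abelian normal subgroup.  As $G$ fixes
  every line of $Q$, it acts by scalars.  The kernel of this action is
  $Q$, because no element has composite order.  So $G/Q$ embeds in
  $\F_q^*$ and is cyclic.  Either $G = Q$, or any $x$ generating $G$
  modulo $Q$ gives the required decomposition.

  Conversely, the listed groups form a subgroup-closed class.  Indeed,
  if $x$ has order $p$, any $h \in (\langle x \rangle \ltimes Q)
  \setminus Q$ acts on $Q$ as a non-trivial scalar and fixes $h^p \in
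  Q$, so $h^p = 1$.  It therefore suffices to show that, for each
  listed group $G$, the number $d(G)$ equals the number of prime
  factors of $\ord{G}$, counted with multiplicity.  This is clear for
  elementary abelian groups.  In $G = \langle x \rangle \ltimes Q$,
  any generating set can be altered, without increasing its size, so
  that all but one of its members lie in $Q$.  These members generate
  a normal subgroup with cyclic quotient, which must contain $[G,G] =
  Q$.  Hence $d(G) = d(Q)+1$, as required.
\end{proof}

\end{document}
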